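\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{observation}[lemma]{Observation}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\stay}{\mathrm{stay}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\out}{\mathrm{out}}

\title{Hierarchical Clustering in Graph Streams:\\ Near-Optimal Space Bounds from Exact to Trivial Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

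\begin{abstract}
We study the memory needed to approximate Dasgupta's objective for hierarchical clustering (HC) when an $n$-vertex graph arrives as a stream of edges. Cut sparsifiers give a $(1+\eps)$-approximation in $\widetilde O(n/\eps^2)$ space, and a single counter estimates the optimal value within a factor $n/2$. Assadi, Chatziafratis, {\L}\k{a}cki, Mirrokni and Wang asked for the tradeoff between these extremes. We prove the following.
\begin{itemize}
\item For every ratio $1\le\alpha\le n/\polylog(n)$, the single-pass space complexity is $\widetilde\Theta(\min\{n^2,\ n+n/(\alpha-1)^2\})$, both for finding a tree and for estimating the optimal value. At least $\Omega(n\log n)$ bits are needed throughout this range. Previously, near-linear lower bounds for the value were known only for ratios $o(\log n/\log\log n)$.
\item For every $p$, estimating the value within a factor $o(n/(p\log^2 n))$ in $p$ passes requires $\Omega(n/p)$ bits, even on unweighted graphs of maximum degree three.
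\item Both ranges of ratios are optimal up to polylogarithmic factors. Ratio $n/K$ is achievable in one pass with $n^{1-1/\poly(K)}$ bits for $K\le\log^{c}n$, and in $\widetilde O(K)$ passes with $\poly(K)\log n$ bits for $K\le n^{c}$.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

A hierarchical clustering arranges data points as the leaves of a rooted tree, so that similar points meet low in the tree. When the similarity graph is too large to store, one would like to build such a tree while reading the edges in a stream. Failing that, one would like to learn whether a good tree exists.

Assadi, Chatziafratis, {\L}\k{a}cki, Mirrokni and Wang~\cite{ACLMW22} showed that a constant-factor approximate tree can be found in one pass and $\widetilde O(n)$ space.\footnote{The notations $\widetilde O,\widetilde\Omega,\widetilde\Theta$ hide polylogarithmic factors.} They also gave lower bounds at three points of the space-versus-accuracy curve. These bounds are consistent with a $\log n$-factor estimate of the optimal cost in $\sqrt n$ space, and with a $\sqrt n$-factor estimate in logarithmic space. This paper addresses the question they leave open:
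\begin{center}
\emph{Can a streaming algorithm beat the space of a cut sparsifier, at any level of accuracy?}
\end{center}
For one pass the answer is no, up to polylogarithmic factors, until the approximation ratio is almost trivial.

\subsection{Background, Problem Definition, and Related Work}

Dasgupta's objective~\cite{Das16} charges each edge its weight times the size of the smallest cluster that contains both endpoints. If $W$ is the total weight, the optimal cost $\OPT$ lies between $2W$ and $nW$. So ratio $n/2$ is trivial.

The single-pass algorithm of~\cite{ACLMW22} stores a cut sparsifier. It has ratio $O(1)$ in exponential time, and $O(\sqrt{\log n})$ in polynomial time via~\cite{CC17}. Agarwal, Khanna, Li and Patil~\cite{AKLP22} improved the ratio $O(1)$ to $1+\eps$. With the sparsifier of Cohen-Addad, Woodruff, Xie and Zhou~\cite{CWXZ25}, the space is $\eps^{-2}n\log n\cdot\poly(\log\log n)$ bits.

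For estimating $\OPT$, the best published lower bounds that we know of are those of~\cite{ACLMW22}:
\begin{itemize}
\item $n/\polylog(n)$ bits for ratio $o(\log n/\log\log n)$ and $\polylog(n)$ passes;
\item $\Omega(n^{\delta}/\log n)$ bits for ratio $o(n^{1/2-\delta})$ and one pass;
\item $\Omega(n^2)$ bits for the exact value and one pass.
\end{itemize}
The first bound comes from gap cycle counting~\cite{VY11}. For the noisy version of that problem with cycle length $\ell$, Assadi and N~\cite{AN21} proved a $p$-pass bound of $\Omega(p^{-5}(n/\ell)^{1-O(p/\ell)})$. Assadi and Sundaresan~\cite{AS23} proved a single-pass bound of $\Omega(n)$ when $\ell$ is a large multiple of $\log n$. For the dependence on $\eps$, the closest work is by Liu, Nguyen, Singer and Woodruff~\cite{LNSW26}. They prove $\Omega(\eps^{-2}n\log(\eps^2n))$ for \emph{outputting} a near-maximum cut, and a similar bound for \emph{deterministic} estimation of its value.

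\subsection{Our Contributions}

Our main result shows that the sparsifier algorithm is optimal, up to polylogarithmic factors, in essentially the whole range of ratios. Here and below, $c>0$ denotes a small absolute constant.

\begin{result}\label{res:main}
For $1\le\alpha\le cn/(\log n\log\log n)$, the single-pass space complexity of $\alpha$-approximating HC is
\[
\widetilde\Theta\Big(\min\Big\{n^2,\ n+\frac{n}{(\alpha-1)^2}\Big\}\Big),
\]
whether the output is a tree or only a value. It is $\Omega(n\log n)$ throughout this range, which is tight up to a $\poly(\log\log n)$ factor whenever $\alpha\ge1+\Omega(1)$.
\end{result}

The lower bounds are Theorems~\ref{thm:one} and~\ref{thm:eps}, and the upper bound is the known one (Proposition~\ref{prop:upper}). At ratio $n^{1/2-\delta}$, the lower bound rises from about $n^{\delta}$ to $n\log n$. At the other end, nearly quadratic space is already needed for ratio $1+n^{-1/2}$.

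Next, extra passes do not help with the ratio until there are very many of them.

\begin{result}\label{res:multi}
For every $p\ge1$, estimating $\OPT$ within a factor $cn/(p\log^2n)\ge1$ in $p$ passes requires $\Omega(n/p)$ bits.
\end{result}

For $\polylog(n)$ passes, this raises the excluded ratio from $o(\log n/\log\log n)$ to $n/\polylog(n)$. The result also covers polynomially many passes.

Finally, sublinear space becomes possible just beyond the ratios in Results~\ref{res:main} and~\ref{res:multi}.

\begin{result}\label{res:alg}
The value $\OPT$ can be estimated within a factor $n/K$ in one pass with $n^{1-1/\poly(K)}$ bits if $2\le K\le\log^cn$, and in $O(K\log^{3/2}K)$ passes with $\poly(K)\log n$ bits if $2\le K\le n^c$.
\end{result}

Together with Theorem~\ref{thm:one}, this shows that a single pass can estimate $\OPT$ in $n^{1-\Omega(1)}$ space \emph{if and only if} the ratio is $\Omega(n)$. With $p$ passes, for $p$ up to a small power of $n$, the space drops from $\Omega(n/p)$ to $\poly(p)\log n$ at ratio $\widetilde\Theta(n/p)$.

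Some gaps remain. For ratio $1+\eps$ our lower bound loses a factor $\log^{16}n$ and uses integer edge weights. For ratio $n/K$ we only place the single-pass exponent between $1-O(\log K/K)$ and $1-1/\poly(K)$. We do not know whether space $\widetilde O(n/p)$ is attainable for large $p$ and small ratios.

\subsection{Our Techniques}

\paragraph{Lower bound results.} For large ratios, we replace each edge of a cubic expander by a path of length about $\ell$ whose endpoints are hidden from the algorithm. If the paths join up, the cost is $\Omega(n^2/\ell)$. If they do not, it is $\widetilde O(n)$. Hiding paths in layered matchings, with a hybrid argument over the paths, follows~\cite{VY11,AN21,CKPSSY21}. The work lies in hiding them without losing factors in the space. For one pass, we compare two inputs that produce the same message, which gives an exact formula for what the message reveals.

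For many passes we use the sign gadget of~\cite{AN21}, but drop the layers and let paths stop at random sinks. We analyze this with density-restoring partitions~\cite{GPW17}, which were applied to pointer chasing in~\cite{MYZ25} and to streaming in~\cite{FMW25}. An exponential moment bound and hypercontractivity, used as in~\cite{GKKRW07}, finish the proof.

For ratio $1+\eps$, we build a graph whose cost encodes a sum of discrepancies $|\langle A_v,x\rangle|$. The same sum appears in the conditional maximum cut of~\cite{LNSW26}. By itself it is easy to estimate by sampling rows $A_v$. We make it hard by merging hidden groups of rows according to the phase of their total discrepancy.

\paragraph{Algorithmic results.} In a graph of low cost, random walks stay inside small sets. Conversely, such walks yield a partition into small parts. Walks were used to build partitions in~\cite{KSS21}; our proof adapts the entropy argument of~\cite{BDKY15}. To find the small sets in few passes, we apply accelerated gradient descent to $\ell_1$-regularized PageRank~\cite{FRSCM19,MWP23}. The single-pass version simulates this on a vertex sample, in the style of~\cite{HP16}.

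\section{Preliminaries}

\paragraph{Notation.} Graphs are simple, with positive integer weights at most $\poly(n)$ and total weight $W$. Logarithms are binary, $n$ is large, and ``with high probability'' means $1-o(1)$. Standard tools are stated in Appendix~\ref{app:tools}.

\subsection{Problem Definition}

\begin{problem}[HC under Dasgupta's objective]
For a rooted tree $\TT$ whose leaves are the vertices of $G$, let $\rho(u,v)$ be the number of leaves below the lowest common ancestor of $u$ and $v$. The cost of $\TT$ is $\sum_{uv}w_{uv}\,\rho(u,v)$, and $\OPT(G)$ is the minimum cost.
\end{problem}

An \emph{$\alpha$-estimator} outputs a number in $[\OPT,\alpha\OPT]$ with probability at least $2/3$. Each edge appears once per pass, in an adversarial order. Space is the number of bits carried from one edge to the next, and computation is unrestricted.

If the edges are split between Alice and Bob, a $p$-pass algorithm with space $S$ gives a protocol with $2p$ messages of $S$ bits. Each lower bound gives two input distributions on which the acceptance probabilities of any cheap deterministic protocol differ by $o(1)$. By averaging, the same holds for randomized protocols.

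\subsection{Basic Facts on the Cost}

Some optimal tree is binary, and $\OPT$ is additive over connected components~\cite{Das16}. In particular, we may pad with isolated vertices. Let $c_s(G)$ be the least weight cut by a partition of the vertices into parts of size at most $s$.

\begin{lemma}[cf.~\cite{CC17}]\label{lem:cs}
For $s\ge1$, we have $s\cdot c_s(G)\le\OPT(G)\le sW+n\cdot c_s(G)$.
\end{lemma}
\begin{proof}
The maximal clusters of size at most $s$ in a tree form a partition, and each edge cut by it has $\rho>s$. Conversely, any partition can serve as the first level of a tree.
\end{proof}

A \emph{spider} consists of three paths that share one endpoint.

\begin{lemma}\label{lem:cheap}
If every component of an unweighted graph $G$ is a path, a cycle or a spider with at most $s\ge2$ vertices, then $\OPT(G)=O(n\log s)$.
\end{lemma}
\begin{proof}
Cutting at most one edge of a component leaves paths. Halve these recursively.
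\end{proof}

There is a constant $\kappa>0$ such that for every large even $q$, some cubic graph $X_q$ on $q$ vertices has at least $\kappa|A|$ edges leaving every set $A$ of at most $q/2$ vertices~\cite{Bol88}.

\begin{lemma}\label{lem:costly}
If $G$ contains a subdivision of $X_q$ in which every path has at least $\ell$ inner vertices, then $\OPT(G)\ge\kappa q^2\ell/4$.
\end{lemma}
\begin{proof}
Take a partition into parts of size at most $s=q\ell/2$, and keep the edges of $X_q$ whose paths are uncut. A component of the kept graph with more than $q/2$ vertices would have at least $q/2$ edges, and would put more than $s$ vertices in one part. So all components have at most $q/2$ vertices, and at least $\kappa q/2$ paths are cut. Apply Lemma~\ref{lem:cs}.
\end{proof}

\subsection{Basic Facts on Streaming and Communication}

\begin{proposition}[\cite{AKLP22,CWXZ25}]\label{prop:upper}
For $\eps\in(0,1]$, one pass and $\eps^{-2}n\log n\cdot\poly(\log\log n)$ bits suffice to find a $(1+\eps)$-approximate tree and value.
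\end{proposition}

Indeed, a $(1\pm\eps)$-cut sparsifier preserves the cost of every tree within $1\pm\eps$~\cite{AKLP22}, and it can be computed in this space~\cite{CWXZ25}. Storing the whole graph takes $\widetilde O(n^2)$ bits.

\begin{observation}\label{obs:tree}
Consider graphs of total weight at most $W^*$, with either $\OPT\le z$ or $\OPT\ge\alpha z+\delta nW^*$. A single-pass algorithm that finds an $\alpha$-approximate tree with probability $2/3$ can tell these cases apart with probability $0.6$, using $O(\delta^{-2}\log n)$ extra bits.
\end{observation}
\begin{proof}
Keep $W$ and $O(\delta^{-2})$ independent edges sampled by weight. With probability $0.99$, they estimate the cost of the output tree within $\delta nW^*/3$.
\end{proof}

Let $A$ be uniform on a finite set, and let $M=M(A)$ be an $S$-bit message. A \emph{twin} of $A$ is a fresh uniform sample $A'$ from the inputs with the same message.

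\begin{lemma}\label{lem:twin}
(i) Every complex function $f$ satisfies $\E\,|\E[f(A)\mid M]|^2=\E\,f(A)\overline{f(A')}$.
(ii) Suppose that, for every fixed $a$, a uniform input $A''$ satisfies $(a,A'')\in\mathcal R$ with probability at most $\delta$. Then $\Pr[(A,A')\in\mathcal R]\le2^S\delta$.
\end{lemma}
\begin{proof}
Given $M$, the inputs $A$ and $A'$ are independent and identically distributed. This gives (i). Given a message of probability $\mu$, the event in (ii) has probability at most $\delta/\mu$. Sum over the messages.
\end{proof}

\section{A Lower Bound for Single-Pass Algorithms}\label{sec:one}

\begin{theorem}\label{thm:one}
For every integer $8\le k\le\log n$, a single-pass estimator with ratio $cn/(k\log k)$ needs $\Omega(n^{1-4/k}\log n)$ bits, even on unweighted graphs of maximum degree three. The same holds for finding a tree.
\end{theorem}

For $k=\lfloor\log n\rfloor$ the bound is $\Omega(n\log n)$. For ratio $n/K$ with $K\le\log n$ it is $n^{1-O(\log K/K)}$.

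Let $N$ be the largest multiple of $12$ with $(2k+3)N\le n$. Take $2k+2$ layers, each a copy of $[N]$. Join consecutive layers by independent uniform perfect matchings $b_0,a_1,b_1,\dots,a_k,b_k$. Alice holds $a=(a_j)$ and Bob holds $b=(b_j)$. The graph consists of $N$ disjoint paths, called \emph{wires}. The wire that starts at $i$ ends at $\sigma(i)$. Let $h=\lceil kN^{1-4/k}/8\rceil$.

\begin{lemma}\label{lem:wires}
Let $M(a)$ have $S\le(h/6)\log N$ bits, and fix distinct $i_1,\dots,i_{N/2}\in[N]$. Then $(M,b,\sigma(i_1),\dots,\sigma(i_{N/2}))$ is within total variation distance $N^{-1/2}$ of $(M,b,y)$, where $y$ is an independent uniform list of $N/2$ distinct elements of $[N]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:one} (assuming Lemma~\ref{lem:wires})]
Bob also receives a list $y$. In Case~1, $y_i=\sigma(i)$ for $i\le N/2$. In Case~2, $y_i=\sigma(i+N/2)$. He adds the vertices of $X_{N/3}$, a graph with $N/2$ edges. For its $i$-th edge $uv$, he joins $u$ to vertex $i$ of the first layer, and $v$ to vertex $y_i$ of the last layer.

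In Case~1 the graph contains a subdivision of $X_{N/3}$, so $\OPT=\Omega(n^2/k)$ by Lemma~\ref{lem:costly}. In Case~2 every wire is attached to exactly one new vertex. The graph is then a union of spiders of size $O(k)$, so $\OPT=O(n\log k)$ by Lemma~\ref{lem:cheap}. Hence the estimator distinguishes the cases.

By Lemma~\ref{lem:wires}, Bob's views in the two cases are at distance $o(1)$ unless $S>(h/6)\log N=\Omega(n^{1-4/k}\log n)$. For trees, apply Observation~\ref{obs:tree} with $\delta=\Omega(1/k)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wires}]
Reveal the endpoints one at a time. It suffices to show that the next endpoint $\sigma(i)$, given $M$, $b$ and the earlier endpoints, has expected distance at most $\sqrt2N^{-3/2}$ from a uniform unused endpoint. By convexity, we may also condition on the earlier wires in full. What remains is a uniform instance of width $N'>N/2$, and $M$ is a function of Alice's part of it. We work in that instance.

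Let $a'$ be a twin of $a$, and let $\phi_j$ be the number of edges common to $a_j$ and $a'_j$. Fix $a,a'$ and follow the wire from $i$ under both $(a,b)$ and $(a',b)$. Let $\pi_j$ be the probability that the two positions coincide after $b_j$, so $\pi_0=1$. Since $b_j$ is uniform, the positions form a uniform equal pair or a uniform unequal pair. Therefore
\[
\pi_j=\pi_{j-1}\frac{\phi_j}{N'}+(1-\pi_{j-1})\frac{N'-\phi_j}{N'(N'-1)},
\qquad\text{that is,}\qquad
\pi_j-\frac1{N'}=\frac{\phi_j-1}{N'-1}\Big(\pi_{j-1}-\frac1{N'}\Big).
\]
By Lemma~\ref{lem:twin}(i),
\begin{equation}\label{eq:l2}
\E\sum_{y}\Big(\Pr[\sigma(i)=y\mid M,b]-\frac1{N'}\Big)^2=\Big(1-\frac1{N'}\Big)\,\E\prod_{j=1}^k\frac{\phi_j-1}{N'-1}.
\end{equation}
Every factor has absolute value at most $1$. If $\sum_j\phi_j<h$, the AM--GM inequality bounds the absolute value of the product by
\[
\Big(\frac{N^{1-4/k}/8+1}{N'-1}\Big)^k\le N^{-4}.
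\]
A uniform input contains $h$ given edges with probability at most $(e/N')^h$. So Lemma~\ref{lem:twin}(ii) gives
\[
\Pr\Big[\sum_j\phi_j\ge h\Big]\le2^S\binom{kN'}h\Big(\frac e{N'}\Big)^h\le2^S\Big(\frac{e^2k}h\Big)^h\le2^SN^{-h/3}\le N^{-4},
\]
where we used $h\ge k\sqrt N/8$. Thus \eqref{eq:l2} is at most $2N^{-4}$, and Cauchy--Schwarz finishes the proof.
\end{proof}

\section{A Lower Bound for Multi-Pass Algorithms}\label{sec:multi}

\begin{theorem}\label{thm:multi}
If $1\le\alpha\le cn/(p\log^2n)$, a $p$-pass $\alpha$-estimator needs $\Omega(n/p)$ bits, even on unweighted graphs of maximum degree three.
\end{theorem}

The proof is a reduction from the following problem.

\begin{problem}[Chain Parity]
There are disjoint sets $T^+$ (sources) and $T^-$ (sinks) of size $\tau$, a set $U$ of size $m-\tau$, and a set $V$ of size $m$. Alice has a uniform bijection $a:T^+\cup U\to V$. Bob has a uniform bijection $b:V\to U\cup T^-$ and uniform signs $x\in\{\pm1\}^V$. All three are independent.

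View $a$ and $b$ as sets of arcs. Each source starts a path that ends at a sink, called its \emph{chain}. The \emph{length} of a chain is its number of $V$-vertices, and its \emph{sign} is the product of their signs. The goal is to guess the product $Z$ of the signs of the chains of $k$ given sources.
\end{problem}

\begin{lemma}\label{lem:chain}
Let $\gamma=2^{-20}$. Suppose $rS\le\gamma m$, $r\tau\le\gamma m$ and $\log r\le k\le\gamma\tau$. Consider a deterministic protocol with $r$ messages of $S$ bits, whose transcript determines $\out\in\{\pm1\}$. Then $|\E[\out\cdot Z]|\le6\cdot2^{-k}$.
\end{lemma}

We also need two facts on chain lengths.

\begin{claim}\label{clm:length}
(i) Any $h\le\tau/2$ given chains have total length at most $\lceil16hm/\tau\rceil$, except with probability $e^{-3h}$.
(ii) If $\lambda\tau\le2^{-13}m$, then fewer than $k/4$ of any $k$ given chains have length at most $\lambda$, except with probability $2^{-2k}$.
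\end{claim}
\begin{proof}
Expose the chains in turn, arc by arc. In (i), each arc of Bob hits a sink with conditional probability at least $\tau/2m$, so a Chernoff bound applies. In (ii), expose at most $\lambda$ arcs of Bob per chain, which is at most $m/2$ in total. Each hits a sink with conditional probability at most $2\tau/m$. So each chain is short with conditional probability at most $2^{-12}$, and the failure probability is at most $2^k2^{-3k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi} (assuming Lemma~\ref{lem:chain})]
Let $m=\lfloor n/17\rfloor$, $r=2p$, $\tau=\lfloor\gamma m/2r\rfloor$ and $k=\lceil2\log n\rceil$. Let $q$ be the largest even integer with $3qk/2\le\tau/64$. Then $q=\Theta(n/(p\log n))$, which is $\Omega(\log n)$. Assign to each edge $i$ of $X_q$ its own group of $k$ sources, and let $Z_i$ be the product of the signs of their chains. Given $a$ and $b$, the $Z_i$ are independent uniform signs.

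\emph{The graph.} Make four copies $(y,j,s)$ of each vertex $y$, where $j\in\{1,2\}$ and $s\in\{\pm1\}$.
\begin{itemize}
\item For each arc $yy'$ of Alice, join $(y,j,s)$ to $(y',j,s)$ through a private middle vertex.
\item For each arc $vy'$ of Bob, join $(v,1,s)$ to $(y',1,sx_v)$, and $(v,2,s)$ to $(y',2,s)$.
\item For each sink $y$, join $(y,1,s)$ to $(y,2,s)$.
\item For each edge $uv$ of $X_q$, with sources $y_1,\dots,y_k$, join $(y_l,2,s)$ to $(y_{l+1},1,s)$ for $l<k$. Also join $u$ to $(y_1,1,+1)$, and $v$ to $(y_k,2,+1)$.
\end{itemize}
There are at most $n$ vertices. If the chain of a source $y$ has sign $z$, then a path runs from $(y,1,s)$ along the chain and back to $(y,2,sz)$. So the path that leaves $u$ for edge $i=uv$ reaches $v$ if $Z_i=1$. If $Z_i=-1$, the paths leaving $u$ and $v$ both stop at vertices of degree one.

If all $Z_i=-1$, then $\OPT=O(n\log n)$ by Lemma~\ref{lem:cheap}. If all $Z_i=1$, the graph contains a subdivision of $X_q$. By Claim~\ref{clm:length}(ii) with $\lambda=4r$, with high probability all its paths have at least $kr$ inner vertices. Then $\OPT=\Omega(q^2kr)=\Omega(n^2/(p\log n))$. Hence the estimator distinguishes the two cases.

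\emph{The hybrid argument.} Suppose $S\le\gamma m/2r$. Change the values $Z_i$ from $-1$ to $1$ one at a time. For the $i$-th change, condition on the chains of all other groups and on their vertex signs. Removing these chains leaves a uniform instance of Chain Parity with $Z=Z_i$. It has at least $\tau/2$ sources. By Claim~\ref{clm:length}(i), it has at least $m/2$ vertices in $V$, except with probability $e^{-3k}$. Lemma~\ref{lem:chain} then applies, so the acceptance probability changes by at most $7\cdot2^{-k}$. There are at most $n$ changes, so the total is $o(1)$, a contradiction.
\end{proof}

The rest of this section proves Lemma~\ref{lem:chain}, with $D=20\gamma m$. We first refine the protocol so that it fixes at most $D$ arcs per player and leaves the others spread out. We then show that many chains keep an unfixed arc of Alice. Finally, we show that such arcs make $Z$ unpredictable.

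\subsection{Step One: Making the Protocol Spread}

Let $\mu$ denote the uniform measure on a player's inputs. A \emph{state} consists of a rectangle $X\times Y$ of inputs and sets $F_A,F_B$ of \emph{fixed} arcs. Every $a\in X$ contains $F_A$, and every $(b,x)\in Y$ has $b\supseteq F_B$. We maintain that $X$ is \emph{spread}:
\begin{equation}\label{eq:spread}
\Pr_{a\in X}[F\subseteq a]\le(6/m)^{|F|}\qquad\text{for every set $F$ of arcs disjoint from $F_A$},
\end{equation}
and likewise for $Y$. This holds at the start, because a uniform bijection contains $F$ with probability at most $(e/m)^{|F|}$.

Suppose Alice speaks; Bob's rounds are symmetric. Split $X$ according to her message, and process each class as follows. While the remainder $X'$ of the class has size at least $2^{-S-2k}|X|$, choose a maximal $F$ disjoint from $F_A$ with $\Pr_{X'}[F\subseteq a]\ge(6/m)^{|F|}$. Remove $\{a\in X':F\subseteq a\}$ from $X'$ and make it a new state, with fixed set $F_A\cup F$. It is spread by the maximality of $F$. If $a$ lies in what is left of its class at the end, we \emph{abort}.

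Each round aborts with probability at most $2^{-2k}$, for a total of at most $2^{-k}$. Since $r(S+2k)\le D$, induction shows that every state satisfies
\begin{equation}\label{eq:mass}
\mu(X)\ge2^{-D}(6/m)^{|F_A|},\qquad\mu(Y)\ge2^{-D}(6/m)^{|F_B|}.
\end{equation}
Also $\mu(X)\le(e/m)^{|F_A|}$, and $6>2e$. Hence $|F_A|\le D$, and similarly $|F_B|\le D$. Given a state, the input is uniform on its rectangle. The final state determines $\out$.

\subsection{Step Two: Many Chains Stay Unfixed}

Let $H\subseteq V$ be the set of heads of those arcs of Alice that lie on the $k$ chains and are unfixed in the final state.

\begin{claim}\label{clm:unfixed}
The probability that there is no abort and $|H|\notin[k/2,D]$ is at most $3\cdot2^{-k}$.
\end{claim}
\begin{proof}
For this proof only, add a round in which Bob fixes all of $b$. There are now $R=r+1$ rounds. The \emph{frontier} of a chain is the end of its longest initial segment of fixed arcs. Let $g_{t,j}$ count the arcs of the \emph{listener} that the frontier of chain $j$ passes in round $t$. It is $0$ from an abort onward. The arcs of a chain alternate between the players, so the frontier advances by at most $1+2g_{t,j}$ arcs.

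Condition on the state before round $t$; ``fixed'' now refers to this state. We claim that for every $J\subseteq[k]$,
\begin{equation}\label{eq:moment}
\E\prod_{j\in J}g_{t,j}\le(12D/m)^{|J|}.
\end{equation}
Let $e$ be an arc counted by $g_{t,j}$. On the segment from the old frontier to $e$, all the listener's arcs are fixed. Let $f_1,\dots,f_h$ be the unfixed arcs of this segment. They belong to the speaker, and $f_1$ starts at the frontier. Let $e_i$ be the arc just before $f_{i+1}$, and let $e_h=e$.

The sequence $(e_1,\dots,e_h)$ of fixed listener's arcs determines $f_1,\dots,f_h$. The tail of $f_{i+1}$ is the head of $e_i$. The head of $f_i$ is found by walking back from $e_i$ along fixed arcs as far as possible. There are at most $D^h$ sequences of length $h$, and distinct arcs $e$ give distinct sequences. Moreover, different chains have different arcs $f_i$. So spreadness bounds the left side of \eqref{eq:moment} by $\big(\sum_{h\ge1}(6D/m)^h\big)^{|J|}$, which proves \eqref{eq:moment}.

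Put $\bar g_{t,j}=\min(g_{t,j},R)$. Then $e^{8\bar g_{t,j}/R}\le1+e^8g_{t,j}/R$. Expanding the product and using \eqref{eq:moment} and $12e^8D\le m$, we get
\[
\E\prod_{j\le k}e^{8\bar g_{t,j}/R}\le\Big(1+\frac{12e^8D}{mR}\Big)^k\le e^{k/R}.
\]
The values $g_{t,j}$ are determined by the states up to round $t$. Iterating over the rounds gives $\E\exp\big(\frac8R\sum_{t,j}\bar g_{t,j}\big)\le e^k$. By Markov's inequality, except with probability $e^{-k}$, fewer than $k/4$ chains have $\sum_t\bar g_{t,j}\ge R$.

Suppose there is no abort, and chain $j$ has length at least $2R$ and avoids $H$. Then all its arcs are fixed after round $R$. So $4R\le R+2\sum_tg_{t,j}$, and hence $\sum_t\bar g_{t,j}\ge R$. By Claim~\ref{clm:length}(ii), fewer than $k/4$ chains have length at most $2R$, except with probability $2^{-2k}$. Outside these two exceptional events, $|H|\ge k/2$. Finally, Claim~\ref{clm:length}(i) gives $|H|\le D$ except with probability $e^{-3k}$.
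\end{proof}

\subsection{Step Three: Unfixed Arcs Hide the Parity}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Fix a final state, and let $Y_b=\{x:(b,x)\in Y\}$. By \eqref{eq:mass}, the fibers $Y_b$ of density below $2^{-2D}$ make up at most a $2^{-D}\le2^{-k}$ fraction of $Y$. Fix a bijection $b$ whose fiber has density $\omega\ge2^{-2D}$.

Call $v\in V$ \emph{open} if it is not the head of an arc of $F_A$. Its \emph{block} consists of the $V$-vertices on the maximal path from $v$ in $b\cup F_A$. The blocks are disjoint and nonempty. Let $z_v$ be the product of the signs in the block of $v$. Then
\[
Z=z_0\prod_{v\in H}z_v,
\]
where $z_0$ is the product of the signs on the maximal paths from the $k$ sources in $b\cup F_A$. Only $H$ depends on $a$.

For a set $H$ of open vertices, let $\beta(H)=\E_{x\in Y_b}\big[z_0\prod_{v\in H}z_v\big]$. For uniform $x$, the variables $z_v$ are independent uniform signs. Define $f(z)=\E[\mathbf 1_{Y_b}(x)\,z_0\mid(z_v)_v=z]$. Then $|f|\le1$, $\E|f|\le\omega$ and $\beta(H)=\hat f(H)/\omega$. For $1\le h\le D$, hypercontractivity with $\nu=h/D$ gives
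\[
\sum_{|H|=h}\beta(H)^2\le\nu^{-h}\omega^{-2\nu}\le(16D/h)^h.
\]
Traverse the $k$ chains in order. The set $H$, together with the order in which its elements are visited, determines the $h$ unfixed arcs of Alice on the chains. By \eqref{eq:spread}, a given set of size $h$ therefore occurs as $H$ with probability at most $h!\,(6/m)^h$. Hence
\[
\E_{a\in X}\big[\mathbf 1_{k/2\le|H|\le D}\ \beta(H)^2\big]\le\sum_{h\ge k/2}(96D/m)^h\le2^{-2k}.
\]
By Cauchy--Schwarz, these inputs contribute at most $2^{-k}$ to $|\E[\out\cdot Z]|$. Aborts and sparse fibers contribute at most $2^{-k}$ each. The event of Claim~\ref{clm:unfixed} contributes at most $3\cdot2^{-k}$.
\end{proof}

\section{A Lower Bound for Near-Exact Hierarchical Clustering}\label{sec:eps}

\begin{theorem}\label{thm:eps}
For $0\le\eps\le1$, a single-pass $(1+\eps)$-estimator needs $\Omega(\min\{n^2,n/\eps^2\}/\log^{16}n)$ bits. The same holds for finding a tree.
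\end{theorem}

Let $t=\lceil3\log n\rceil$, $B=\lfloor n/3\rfloor$ and $m=\lfloor B/t^3\rfloor$. Let $d$ be even with $4t^3\le d\le m$, and put $\xi=\sqrt{2t/d}$.

\begin{problem}[Hidden Bundles]
Alice has a uniform matrix $A\in\{\pm1\}^{m\times d}$. Bob has an independent uniform $x\in\{\pm1\}^d$, and $q=\lfloor m/2t\rfloor$ uniformly random disjoint groups $g_1,\dots,g_q$ of $t$ rows each. Write $h_v=\langle A_v,x\rangle$ and $h(g)=\sum_{v\in g}h_v$. Bob also has labels $y_i\in\{0,1\}$, drawn independently given the rest, with
\[
\Pr[y_i=1]=\tfrac12\big(1+\theta\cos(\xi h(g_i))\big).
\]
Alice sends one message, and Bob must decide whether $\theta=0$ or $\theta=1$.
\end{problem}

The \emph{bundles} are the groups with label $1$, together with all remaining rows as singletons. Let $\Psi=\sum_g|h(g)|$, where the sum is over bundles. We show that $\theta$ is hard to learn, that $\Psi$ reveals $\theta$, and that $\OPT$ reveals $\Psi$.

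\subsection{Step One: Complexity of Hidden Bundles}

\begin{lemma}\label{lem:bundles}
If Alice's message $M$ has $S\le cmd/t$ bits, then Bob's views for $\theta=0$ and $\theta=1$ have total variation distance $o(1)$.
\end{lemma}
\begin{proof}
Reveal the labels one at a time. It suffices to bound the expected absolute bias of $y_i$ by $o(1/m)$. By convexity, we may condition on the earlier groups and their rows in place of their labels. The later groups are independent of $A$. We are left with a uniform matrix on $m'\ge m/2$ rows and a uniform $t$-set $g$ of them. Let $A'$ be a twin, and let $\Delta(g)=\sum_{v\in g}(A_v-A'_v)$. Lemma~\ref{lem:twin}(i) and averaging over $x$ give
\begin{equation}\label{eq:phase}
\E\,\big|\E[e^{\mathrm i\xi h(g)}\mid M,x,g]\big|^2=\E\prod_{j=1}^d\cos(\xi\Delta_j(g)).
\end{equation}
Call $g$ \emph{bad} if $\Delta(g)$ has fewer than $d/4$ nonzero entries. Nonzero entries have absolute value in $[2,2t]$, and $2t\xi\le\pi/2$. So if $g$ is not bad, the product is at most $\cos(2\xi)^{d/4}\le e^{-t}$.

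Suppose more than a $2^{-t}$ fraction of the $t$-sets are bad. Any $m'/2$ rows contain at most that fraction of the $t$-sets. So we can greedily choose $u=\lfloor m'/2t\rfloor$ bad sets, each with a \emph{fresh} row that lies in no earlier set.

Now fix $A$ and such a sequence of sets, and let $A'$ be uniform. Given the other rows, a fresh row makes each entry of $\Delta$ nonzero independently with probability at least $1/2$. By Hoeffding's inequality, all $u$ sets are bad with probability at most $e^{-ud/8}$. There are at most $m^{tu}\le e^{ud/16}$ sequences. By Lemma~\ref{lem:twin}(ii), a twin has more than a $2^{-t}$ fraction of bad sets with probability at most $2^Se^{-ud/16}\le2^{-t}$.

Thus \eqref{eq:phase} is at most $3\cdot2^{-t}$, and the expected absolute bias is $O(n^{-3/2})$.
\end{proof}

\subsection{Step Two: The Gap in $\Psi$}

\begin{lemma}\label{lem:gap}
The difference $\Gamma=\E_{\theta=0}\Psi-\E_{\theta=1}\Psi$ is $\Omega(m\sqrt d/t^{5/2})$. For each $\theta$, with high probability, $\Psi$ is within $o(\Gamma)$ of its mean.
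\end{lemma}
\begin{proof}
Condition on $x$ and the groups. The $h_v$ are then independent sums of $d$ uniform signs. The contributions to $\Psi$ of different groups and of ungrouped rows are independent, so the variance of $\Psi$ is at most $mtd$. For a group $g$,
\[
\Gamma=\frac q2\,\E\Big[\cos(\xi h(g))\Big(\sum_{v\in g}|h_v|-|h(g)|\Big)\Big].
\]
By independence, $|\E[\cos(\xi h(g))|h_v|]|\le\sqrt d\cos(\xi)^{(t-1)d}\le\sqrt d\,e^{-t(t-1)}$. These terms are negligible.

Let $L=td$, which is even, and let $\phi(u)=\cos^Lu=\E\cos(uh(g))$. Every integer $z$ satisfies Fej\'er's identity $|z|=\frac1\pi\int_0^\pi\frac{1-\cos zu}{1-\cos u}\,du$. Hence
\[
\E\big[\cos(\xi h(g))\,|h(g)|\big]=\frac1\pi\int_0^\pi\frac{\phi(\xi)-\frac12\phi(\xi+u)-\frac12\phi(\xi-u)}{1-\cos u}\,du.
\]
We have $\phi''(u)=L\cos^{L-2}(u)(L\sin^2u-1)$ and $\xi^2L=2t^2$. So $\phi$ is convex on $[\xi/2,3\xi/2]$, and the integrand is nonpositive for $u\le\xi/2$. On $u\ge\xi/2$, the term $\phi(\xi)\le e^{-t^2}$ contributes $O(e^{-t^2}\sqrt d)$, and the other two terms are nonpositive. When $|u-\xi|\le L^{-1/2}$, we have $\phi(\xi-u)\ge1/2$ and $1-\cos u\le2\xi^2$. So the integral is at most $-\Omega(\xi^{-2}L^{-1/2})=-\Omega(\sqrt d/t^{3/2})$.

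This proves the bound on $\Gamma$. Concentration follows from Chebyshev's inequality.
\end{proof}

\subsection{Step Three: A Reduction to Hierarchical Clustering}

The graph has two \emph{centers} $z^+,z^-$, one vertex for each row, $2d$ \emph{columns} $(j,s)\in[d]\times\{\pm1\}$, and $2(B-d)$ \emph{fillers}. It has $N=2B+m+2\le n$ vertices.
\begin{itemize}
\item Alice joins row $v$ to column $(j,A_{vj})$ with weight $1$, for all $v$ and $j$.
\item Bob joins column $(j,s)$ to center $z^{sx_j}$ with weight $d+3m$. He joins $B-d$ fillers to each center with weight $d$.
\item In each bundle, Bob picks a \emph{leader} and joins it to the other rows of the bundle with weight $d$. We call these edges \emph{ties}.
\end{itemize}
The total weight is $O(Bd)$. Row $v$ has $(d\pm h_v)/2$ edges to the columns of $z^\pm$.

\begin{lemma}\label{lem:gadget}
There is a number $C_0$, depending only on $B,m,d$, such that for each $\theta$, with high probability,
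\[
\OPT=C_0-\tfrac{B+1}2\,\Psi\pm O(m^2\sqrt d).
\]
\end{lemma}
\begin{proof}
With high probability, $|h_v|\le d/2$ for all $v$, and $\sum_v|h_v|\le2m\sqrt d$. Assume both.

Suppose each row gets a side $\sigma_v\in\{\pm1\}$, and the rows on each side are numbered $\pos(v)=1,2,\dots$. Define
\[
F(\sigma,\pos)=\sum_v\Big[\frac{d+\sigma_vh_v}2\,(B+1+\pos(v))+\frac{d-\sigma_vh_v}2\,N\Big].
\]
With $\iota=\sum_v\sigma_v$, we have $\sum_v\pos(v)=(m^2+\iota^2)/4+m/2$. Therefore
\begin{equation}\label{eq:F}
F(\sigma,\pos)=C_1+\frac{d\iota^2}8-\frac{B+1}2\sum_v\sigma_vh_v\pm m^2\sqrt d,
\end{equation}
where $C_1$ depends only on $B,m,d$. Let $C_2=2d\sum_{i\le B}(i+1)$, $C_3=6m\sum_{i\le d}(i+1)$ and $C_0=C_1+C_2+C_3$.

\emph{Upper bound.} Put each bundle $g$ on the side of the sign of $h(g)$, using a fair coin if $h(g)=0$. By symmetry and independence across groups, $\E\iota^2\le mt$. So $d\iota^2\le m^2\sqrt d$ with high probability. Grow a cluster from each center by adding its columns one at a time, then its fillers one at a time, then its bundles one at a time. Merge the two clusters at the root. The cost is at most $C_2+C_3+F(\sigma,\pos)+2mdt$, and $\sum_v\sigma_vh_v=\Psi$.

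\emph{Lower bound.} Fix a binary tree. We first move Alice's edges from the columns to their centers. Let column $u$ be the $i$-th closest column to its center $z$, as measured by $\rho$, and put $\delta_u=\rho(z,u)-i-1\ge0$. The smallest cluster containing $z$ and $u$ contains at most $\min(\delta_u,m)$ rows. Rows outside it have $\rho(v,z)=\rho(v,u)$. Rows inside it have $\rho(v,z)\le\delta_u+d+1$. So moving Alice's edges from $u$ to $z$ raises the cost by at most $3m\delta_u$. Lowering the weight of $uz$ to $d$ saves $3m(\delta_u+i+1)$.

Hence the cost is at least $C_3$ plus the cost of the same tree on a simpler graph. In that graph, each center has $B$ pendant edges of weight $d$, row $v$ is joined to $z^\pm$ with weight $(d\pm h_v)/2$, and the ties are unchanged.

Let $\rho(z^+,z^-)=N-j$. Set $\sigma_v=-1$ if $v$ lies in the largest cluster that contains $z^-$ but not $z^+$, and $\sigma_v=1$ otherwise. Let $\lambda$ be the number of rows whose side differs from that of their leader. The ties of these rows, and all edges $vz^{-\sigma_v}$, have $\rho\ge N-j$. Their total weight is at most $2md$. So charging them $N$ per unit weight overestimates their cost by at most $2jmd$.

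Every vertex other than a center has one \emph{own} edge: its pendant edge, or $vz^{\sigma_v}$ for a row. Its weight lies in $[d/4,d]$. Let $\tilde\rho=\min(\rho,B+m+1)$. Among the own edges at one center, the $i$-th smallest value of $\tilde\rho$ is at least $i+1$. By the rearrangement inequality, the cost of all own edges under $\tilde\rho$ is at least
\[
C_2+\sum_v\frac{d+\sigma_vh_v}2\,(B+1+\pos(v)),
\]
where $\pos$ sorts each side by decreasing weight.

There are $j$ vertices outside the smallest cluster containing both centers. The $i$-th farthest of them has $\rho\ge N-i+1$ to both centers. So at least $\min(j,\lfloor B/2\rfloor)\ge j/7$ own edges have $\rho-\tilde\rho\ge B/2$. This adds at least $jBd/56\ge2jmd$ to the cost, which pays for the overestimate.

The total cost is thus at least $C_2+C_3+F(\sigma,\pos)+\lambda dN$. Since $\sum_v\sigma_vh_v\le\Psi+\lambda d$, equation \eqref{eq:F} gives the lower bound.
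\end{proof}

\subsection{Putting Everything Together: Proof of Theorem~\ref{thm:eps}}

Let $d$ be the largest even integer not exceeding $\min\{m,\eps^{-2}t^{-12}\}$. If $d<4t^3$, then $\eps^{-2}=O(t^{15})$, and Theorem~\ref{thm:one} already gives the bound.

Otherwise, $m^2\sqrt d=o(B\Gamma)$ because $B\ge mt^3$. By Lemmas~\ref{lem:gap} and~\ref{lem:gadget}, with high probability the values of $\OPT$ for $\theta=0$ and $\theta=1$ lie in two fixed intervals at distance $\Omega(B\Gamma)$. Both values are $O(B^2d)$. The relative gap is $\Omega(d^{-1/2}t^{-11/2})$, which is much larger than $\eps\le d^{-1/2}t^{-6}$. So the estimator solves Hidden Bundles. By Lemma~\ref{lem:bundles}, its space is
\[
\Omega(md/t)=\Omega\big(\min\{n^2/t^7,\ n/(\eps^2t^{16})\}\big).
\]
For trees, Observation~\ref{obs:tree} with $\delta=d^{-1/2}t^{-6}$ adds only $o(md/t)$ bits.\qed

\section{Sublinear-Space Algorithms for Ratios Close to $n$}\label{sec:alg}

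\begin{theorem}\label{thm:alg}
Let $K\ge2$. There is an $(n/K)$-estimator for weighted graphs that uses
\begin{enumerate}
\item[(i)] $O(K\log^{3/2}K)$ passes and $K^{O(1)}\log n$ bits, if $K\le n^c$;
\item[(ii)] one pass and $n^{1-1/K^{O(1)}}$ bits, if $K\le\log^cn$.
\end{enumerate}
\end{theorem}

Let $H$ be a graph of total weight $W_H\le W$, with weighted degrees $d_v$. We ignore its isolated vertices. The \emph{lazy walk} $X_0,X_1,\dots$ stays put with probability $1/2$, and otherwise follows an edge chosen by weight. Its $s$-step law from $v$ is $p_s(v,\cdot)$, and its stationary law is $\pi(v)=d_v/2W_H$.

\subsection{A Structural Result: Trapped Walks Give a Partition}

\begin{lemma}\label{lem:entropy}
Suppose sets $R_v$ of size at most $k$ satisfy $\Pr_{X_0\sim\pi}[X_s\notin R_{X_0}]\le\delta$ for all $0\le s<t$. Then
\[
c_k(H)\le\Big(4\delta+6\sqrt{(1+\ln(1+k))/t}\Big)W_H.
\]
\end{lemma}
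\begin{proof}
Let $\psi(x)=(x+1/k)\ln(1+kx)$ and $\Phi_s=\E_{v\sim\pi}\sum_u\psi(p_s(v,u))$. Then $0\le\Phi_s\le1+\ln(1+k)$.

Let $vv'$ be a randomly oriented edge chosen by weight. Both endpoints have law $\pi$. Given $v$, the law $p_{s+1}(v,\cdot)$ is the expectation of $\frac12(p_s(v,\cdot)+p_s(v',\cdot))$. Since $\psi''(x)=1/(x+1/k)$, Jensen's inequality gives
\[
\Phi_s-\Phi_{s+1}\ge\frac18\,\E\sum_u\frac{(p_s(v,u)-p_s(v',u))^2}{p_s(v,u)+p_s(v',u)+1/k}.
\]
Choose $s<t$ for which the left side is at most $(1+\ln(1+k))/t$. On $R_v\cup R_{v'}$ the denominators sum to at most $4$. Applying Cauchy--Schwarz there, and the hypothesis elsewhere, gives
\[
\E\,\|p_s(v,\cdot)-p_s(v',\cdot)\|_1\le2\delta+6\sqrt{(1+\ln(1+k))/t}.
\]
By correlated sampling, draw labels $\ell(v)\sim p_s(v,\cdot)$ such that two labels differ with probability at most the $\ell_1$ distance of their laws. Put $v$ in part $\ell(v)$ if $v\in R_{\ell(v)}$, and make it a singleton otherwise. All parts have size at most $k$. By reversibility, the second option occurs with probability at most $\delta$ for $v\sim\pi$. So the expected cut weight satisfies the stated bound.
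\end{proof}

\subsection{Finding the Traps in Few Rounds}

For a large constant $C$, set $\eta=1/(40K)$, $t=\lceil CK^2\log K\rceil$, and
\[
k_0=\Big\lceil\frac{Kt}\eta\Big\rceil,\quad
\Delta=\Big\lceil\frac{2k_0t}\eta\Big\rceil,\quad
\tau=\frac\eta{8tk_0^{3/2}},\quad
J=\Big\lceil2\sqrt t\ln\frac{2t}\tau\Big\rceil,\quad
k=1+J\Big\lceil\frac{10t}\tau\Big\rceil^2.
\]
Since $k=(CK)^{O(1)}$, we can fix $C$ so that $6\sqrt{(1+\ln(1+k))/t}\le\eta$. Then $J=O(K\log^{3/2}K)$.

An edge $uv$ is \emph{strong} if $w_{uv}\ge\max(d_u,d_v)/\Delta$. Let $P$ be the symmetric matrix with diagonal entries $1/2$, entries $w_{uv}/(2\sqrt{d_ud_v})$ on strong edges, and zeros elsewhere. Then $0\preceq P\preceq I$. So $Q=I-(1-1/t)P$ satisfies $I/t\preceq Q\preceq I$.

To \emph{explore} from $v$, we minimize $f(y)=\frac12y^\top Qy-y(v)+\tau\sum_uy(u)$ over $y\ge0$. Start from $y_0=z_0=0$ and run $J$ accelerated gradient steps:
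\[
y_{i+1}=\big[(1-1/t)Pz_i+e_v-\tau\mathbf 1\big]_+,\qquad z_{i+1}=y_{i+1}+\tfrac{\sqrt t-1}{\sqrt t+1}\,(y_{i+1}-y_i).
\]
Let $R_v$ consist of $v$ and the supports of $y_1,\dots,y_J$. Let $\stay(v)$ be the probability that $t$ steps of the lazy walk from $v$ remain in $R_v$ and cross only strong edges. If $v$ has no strong edge, set $\stay(v)=0$ instead. Define
\[
\Lambda=\sum_vd_v\,(1-\stay(v)).
\]

\begin{lemma}\label{lem:explore}
We have $|R_v|\le k$ for all $v$, and $c_k(H)\le2\Lambda+\eta W$. If $c_{k_0}(H)\le KW/k_0$, then $\Lambda\le6\eta W$.
\end{lemma}
\begin{proof}
The minimizer $y^*$ satisfies $Qy^*\ge e_v-\tau\mathbf 1$ and $y^{*\top}Qy^*=y^*(v)-\tau\|y^*\|_1\le\|y^*\|_2$. Hence $\|y^*\|_2\le t$ and $f(0)-f(y^*)\le t/2$. The convergence bound in Appendix~\ref{app:tools} and strong convexity give
\[
\|y_i-y^*\|_2\le\sqrt2\,t\,e^{-i/(2\sqrt t)}.
\]
So $\|y_J-y^*\|_2\le\tau$, and $\|z_i\|_2\le9t$ for all $i$. Thus each $y_{i+1}$ has at most $(10t/\tau)^2$ positive entries, and $|R_v|\le k$. Lemma~\ref{lem:entropy} with $\delta=\Lambda/2W_H$ gives the bound on $c_k(H)$.

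For the last statement, fix a partition that attains $c_{k_0}(H)$. Call an edge \emph{bad} if it is cut or is not strong. Charge each uncut bad edge to its endpoint of larger degree. This shows that the bad edges weigh at most $KW/k_0+2Wk_0/\Delta\le2\eta W/t$. So walks that cross a bad edge contribute at most $2\eta W$ to $\Lambda$. Vertices with no strong edge also contribute at most $2\eta W$.

It remains to bound walks that cross no bad edge but leave $R_v$. Let $U$ be the part containing $v$, and let $Q_U,P_U$ be the principal submatrices on $U$. The off-diagonal entries of $Q$ are nonpositive, so $Q_Uy^*_U\ge e_v-\tau\mathbf 1$. Also $Q_U^{-1}=\sum_s(1-1/t)^sP_U^s$ is entrywise nonnegative and has norm at most $t$. If $u\in U\setminus R_v$, then $y^*(u)\le\tau$, and therefore
\[
Q_U^{-1}(u,v)\le y^*(u)+\tau t\sqrt{k_0}\le2\tau t\sqrt{k_0}.
\]
The walk from $v$ is at $u$ at time $s$, having crossed no bad edge, with probability $\sqrt{d_u/d_v}\,P_U^s(u,v)$. Since $(1-1/t)^s\ge1/4$ for $s\le t$, the remaining contribution to $\Lambda$ is at most
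\[
8\tau t\sqrt{k_0}\sum_U\sum_{u,v\in U}\sqrt{d_ud_v}\le8\tau tk_0^{3/2}\cdot2W=2\eta W.\qedhere
\]
\end{proof}

\subsection{The Streaming Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
In (i), let $H=G$. In (ii), let $H$ be $G$ without its $\lceil\sqrt n\rceil$ heaviest edges. A buffer of that size turns the stream of $G$ into a stream of $H$. The algorithm computes $W$ and $W_H$, and estimates $\Lambda$ within $\pm\eta W$. It outputs $nW/K$ if the estimate is at most $7\eta W$, and $nW$ otherwise.

\emph{Correctness.} In the first case, Lemma~\ref{lem:explore} gives a partition into parts of size at most $k$ that cuts weight at most $17\eta W\le W/2K$ in $H$. In (ii), merge all parts that touch a removed edge. In both settings the parts now have size at most $n/2K$. Lemma~\ref{lem:cs} gives $W\le\OPT\le nW/K$, so the output is valid. In the second case $\Lambda>6\eta W$. Lemmas~\ref{lem:explore} and~\ref{lem:cs} give $KW<\OPT\le nW$, so the output is again valid.

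The \emph{record} of a vertex is its degree and its $\Delta$ heaviest edges. These include all its edges of weight at least $d_v/\Delta$. The records of $R_v$, with the degrees at the other ends of such edges, determine the exploration and $\stay(v)$.

\emph{Estimating $\Lambda$ in (i).} Use one pass to sample $O(\eta^{-2})$ vertices from $\pi$, and explore from them in parallel. Each step takes two passes: one for the new records, and one for the degrees at the other ends. The average of $1-\stay(v)$ estimates $\Lambda/2W$. This takes $O(J)$ passes and $K^{O(1)}\log n$ bits.

\emph{Estimating $\Lambda$ in (ii).} Every edge of $H$ has weight at most $\omega=W/\sqrt n$. A Misra--Gries summary with $O(\sqrt n)$ counters gives estimates $\hat d_v\in[d_v-\omega,d_v]$. Call $v$ a \emph{hub} if $\hat d_v>\Delta\omega$. Hubs have no strong edges, so their records are never needed. All other vertices have $d_v\le(\Delta+1)\omega$.

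For a non-hub $v$, let $N_v$ be the set of non-hubs whose records or degrees are read when exploring from $v$. Then $|N_v|\le L:=k(\Delta+1)$. Before the pass, put each vertex in a set $Z$ independently with probability $\lambda=n^{-1/4L}$. During the pass, store the records of $Z$. Afterwards, explore from each non-hub in $Z$, giving up if a record is missing. This computes
\[
\hat Y=\sum_{v\text{ non-hub}}d_v\,\stay(v)\,\lambda^{-|N_v|}\,\mathbf 1[N_v\subseteq Z],
\]
which is an unbiased estimate of $2W_H-\Lambda$.

Write $v\to u$ if $w_{vu}\ge d_v/\Delta$. Then $\sum_{v:\,v\to u}d_v\le\Delta d_u$. Every $u\in N_v$ is reached from $v$ in at most $J$ such steps, so $\sum_{v:\,u\in N_v}d_v\le(\Delta+1)^Jd_u$. Terms of $\hat Y$ with disjoint sets $N_v$ are independent. Hence
\[
\mathrm{Var}\,\hat Y\le\lambda^{-L}\sum_{u\text{ non-hub}}\Big(\sum_{v:\,u\in N_v}d_v\Big)^2\le2(\Delta+1)^{2J+1}n^{-1/4}W^2=o(\eta^2W^2)
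\]
for $K\le\log^cn$. Chebyshev's inequality gives the required accuracy. We abort in the unlikely event $|Z|>2\lambda n$. The space is $O((\sqrt n+\Delta\lambda n)\log n)=n^{1-1/K^{O(1)}}$.
\end{proof}

\begin{thebibliography}{CKP+21}\small
\bibitem[ACL+22]{ACLMW22} S.~Assadi, V.~Chatziafratis, J.~{\L}\k{a}cki, V.~Mirrokni, C.~Wang. Hierarchical clustering in graph streams: single-pass algorithms and space lower bounds. COLT 2022. arXiv:2206.07554.
\bibitem[AKLP22]{AKLP22} A.~Agarwal, S.~Khanna, H.~Li, P.~Patil. Sublinear algorithms for hierarchical clustering. NeurIPS 2022. arXiv:2206.07633.
\bibitem[AN21]{AN21} S.~Assadi, Vishvajeet~N. Graph streaming lower bounds for parameter estimation and property testing via a streaming XOR lemma. STOC 2021.
\bibitem[AS23]{AS23} S.~Assadi, J.~Sundaresan. (Noisy) gap cycle counting strikes back. STOC 2023.
\bibitem[BDKY15]{BDKY15} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, A.~Yadin. Disorder, entropy and harmonic functions. Ann.\ Probab., 2015.
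\bibitem[Bec17]{Bec17} A.~Beck. \emph{First-Order Methods in Optimization}. SIAM, 2017.
\bibitem[Bol88]{Bol88} B.~Bollob\'as. The isoperimetric number of random regular graphs. European J.\ Combin., 1988.
\bibitem[CC17]{CC17} M.~Charikar, V.~Chatziafratis. Approximate hierarchical clustering via sparsest cut and spreading metrics. SODA 2017.
\bibitem[CKP+21]{CKPSSY21} L.~Chen, G.~Kol, D.~Paramonov, R.~Saxena, Z.~Song, H.~Yu. Almost optimal super-constant-pass streaming lower bounds for reachability. STOC 2021.
\bibitem[CWXZ25]{CWXZ25} V.~Cohen-Addad, D.~Woodruff, S.~Xie, S.~Zhou. Nearly space-optimal graph and hypergraph sparsification in insertion-only data streams. arXiv:2510.18180.
\bibitem[Das16]{Das16} S.~Dasgupta. A cost function for similarity-based hierarchical clustering. STOC 2016.
\bibitem[FMW25]{FMW25} Y.~Fei, D.~Minzer, S.~Wang. Multi-pass streaming lower bounds for approximating Max-Cut. arXiv:2503.23404.
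\bibitem[FRS+19]{FRSCM19} K.~Fountoulakis, F.~Roosta-Khorasani, J.~Shun, X.~Cheng, M.~Mahoney. Variational perspective on local graph clustering. Math.\ Program., 2019.
\bibitem[GKK+07]{GKKRW07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, R.~de~Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. STOC 2007.
\bibitem[GPW17]{GPW17} M.~G\"o\"os, T.~Pitassi, T.~Watson. Query-to-communication lifting for BPP. FOCS 2017.
\bibitem[HP16]{HP16} Z.~Huang, P.~Peng. Dynamic graph stream algorithms in $o(n)$ space. ICALP 2016.
\bibitem[KSS21]{KSS21} A.~Kumar, C.~Seshadhri, A.~Stolman. Random walks and forbidden minors III. arXiv:2102.00556.
\bibitem[KT02]{KT02} J.~Kleinberg, \'E.~Tardos. Approximation algorithms for classification problems with pairwise relationships. J.\ ACM, 2002.
\bibitem[LNSW26]{LNSW26} Y.~Liu, H.-A.~Nguyen, N.~Singer, D.~Woodruff. Streaming complexity separations for dense and sparse graphs. arXiv:2605.09814.
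\bibitem[MG82]{MG82} J.~Misra, D.~Gries. Finding repeated elements. Sci.\ Comput.\ Program., 1982.
\bibitem[MWP23]{MWP23} D.~Mart\'inez-Rubio, E.~Wirth, S.~Pokutta. Accelerated and sparse algorithms for approximate personalized PageRank and beyond. arXiv:2303.12875.
\bibitem[MYZ25]{MYZ25} X.~Mao, G.~Yang, J.~Zhang. Gadgetless lifting beats round elimination: improved lower bounds for pointer chasing. ITCS 2025.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[VY11]{VY11} E.~Verbin, W.~Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. SODA 2011.
\end{thebibliography}

\appendix
\section{Standard Technical Tools}\label{app:tools}

\paragraph{Hypercontractivity~\cite[Chapter 9]{OD14}.} For $f:\{\pm1\}^N\to[-1,1]$ and $\nu\in[0,1]$,
\[
\sum_{H\subseteq[N]}\nu^{|H|}\hat f(H)^2\le\|f\|_{1+\nu}^2\le(\E|f|)^{2/(1+\nu)}.
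\]

\paragraph{Correlated sampling~\cite{KT02}.} Any finite family of distributions $p_v$ on a finite set has a coupling $\ell(v)\sim p_v$ with $\Pr[\ell(v)\ne\ell(v')]\le\|p_v-p_{v'}\|_1$ for all $v,v'$.

\paragraph{Accelerated gradient descent~\cite[Theorem 10.42]{Bec17}.} Let $f$ be $1$-smooth and $(1/t)$-strongly convex, with minimizer $y^*$ over a closed convex set. Let $\Pi$ be the projection onto that set. Start from a feasible $y_0=z_0$, and let $y_{i+1}=\Pi(z_i-\nabla f(z_i))$ and $z_{i+1}=y_{i+1}+\frac{\sqrt t-1}{\sqrt t+1}(y_{i+1}-y_i)$. Then
\[
f(y_i)-f(y^*)\le(1-t^{-1/2})^i\Big(f(y_0)-f(y^*)+\frac1{2t}\|y_0-y^*\|_2^2\Big).
\]

\paragraph{Frequent items~\cite{MG82}.} On a stream of weighted insertions with total weight $F$, the Misra--Gries summary with $N$ counters deterministically gives, for each item of total weight $f_v$, an estimate in $[f_v-F/N,\,f_v]$.

\end{document}
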